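# A SHORT PROOF THAT THE GENERALIZED HOLM PROCEDURE IS VALID AND CANNOT BE IMPROVED

Claude

*Autonomous unpublished manuscript*

Suppose that $s$ null hypotheses are tested at once and that nothing is known about the dependence among their $p$-values. The main theorem of Lehmann and Romano [*Ann. Statist.* **33** (2005) 1138–1154] states that a stepdown procedure of Holm's type keeps the probability of $k$ or more false rejections (the $k$-FWER) at or below $\alpha$, and that none of its critical values from the $k$th onward can be raised. The work lies in the second assertion, for which they build a least favorable distribution by induction. We write one down directly: the null $p$-values are rotations of a single uniform random variable. Optimality then reduces to a comparison of two fractions. We also give a short common proof of their three theorems on the false discovery proportion (FDP).

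**1. Introduction.** We are concerned with the simultaneous testing of null hypotheses $H_1,\ldots,H_s$ on the basis of $p$-values $\hat p_1,\ldots,\hat p_s\in[0,1]$. Unless stated otherwise, the only assumption is that

$$P\{\hat p_i\le u\}\le u\qquad\text{for all }u\ge 0\text{ whenever }H_i\text{ is true}. \tag{1}$$

When $s$ is large, a guarantee against every false rejection costs much power, and it is natural to allow a few. Fix $1\le k\le s$ and $0<\alpha<1$. The $k$-FWER of a procedure is the probability that it rejects $k$ or more true hypotheses. It is *controlled* if it is at most $\alpha$ for every set of true hypotheses and every joint distribution satisfying (1).

Write $\hat p_{(1)}\le\cdots\le\hat p_{(s)}$ for the ordered $p$-values, with ties broken in any way. The *stepdown procedure* with constants $c_1,\ldots,c_s$ rejects the first $R$ hypotheses in this order, where $R$ is the largest $r$ such that

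$$\hat p_{(1)}\le c_1,\ \ldots,\ \hat p_{(r)}\le c_r,$$

and $R=0$ if there is no such $r$. The constants of interest are

$$\alpha_i=\frac{k\alpha}{\min(s,\ s+k-i)},\qquad i=1,\ldots,s. \tag{2}$$

For $k=1$ they are those of Holm [6].

The constants (2) were proposed by Hommel and Hoffmann [8] and, independently, by Lehmann and Romano [9], who proved both control and optimality (their Theorems 2.2 and 2.3). Their proof of control is already brief, and we keep its idea. Their proof of optimality sets some $p$-values to zero, selects $k$ of the others at random, and constructs the joint law of these by induction on $k$. Each step uses a specially weighted mixture and a random permutation. The induction needs a side condition on successive constants, which must be verified for (2) and again after a constant has been raised.

Among later papers, Romano and Shaikh [11] restate the optimality result without a new proof, and Guo and Rao [5] rederive control from a closure principle. Gordon [3] gives explicit formulas for the generalized error rates of arbitrary stepdown procedures and studies which procedures are unimprovable. That is the closest later work known to us. We have not had access to its text, so we cannot compare our construction with the one used there.

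The proof in Section 2 retains the zeros of [9] and replaces the rest of the construction by one formula, which involves neither $k$ nor the individual constants. The underlying device, a grid of equally spaced points with a random start, is borrowed from systematic sampling [10]. Section 3 treats the FDP.

Throughout, $n$ is the number of true hypotheses, $\hat q_1,\ldots,\hat q_n$ are their $p$-values, and $\hat q_{(1)}\le\cdots\le\hat q_{(n)}$ are the ordered values. Let $N(u)$ count the $\hat q_l$ that are at most $u$. By (1) and Markov's inequality,

$$P\{N(u)\ge j\}\le nu/j,\qquad j\ge1, \tag{3}$$

a bound that goes back to Rüger [13].

**2. Control of the $k$-FWER.** The following statement comprises Theorems 2.2 and 2.3 of [9].

THEOREM 2.1. *Consider the stepdown procedure with constants* (2).

(i) *It controls the $k$-FWER.*

(ii) *For each $i$ with $k\le i\le s$, there is a joint distribution under which $s+k-i$ of the $p$-values are uniform on $(0,1)$ and*

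$$P\{\hat p_{(1)}\le\alpha_1,\ \ldots,\ \hat p_{(i)}\le\alpha_i\}=\alpha. \tag{4}$$

(iii) *If any one $\alpha_i$ with $i\ge k$ is replaced by a larger number, the $k$-FWER is no longer controlled.*

By (3), each event $\{\hat q_{(j)}\le jt/n\}$ has probability at most $t$. The proof rests on the observation that a single event can attain all of these bounds.

LEMMA 2.1. *For $n\ge1$ and $0<t\le1$, there are random variables $\hat q_1,\ldots,\hat q_n$, each uniform on $(0,1)$, such that*

$$P\{\hat q_{(j)}\le jt/n\ \text{ for all }j=1,\ldots,n\}=t.$$

PROOF. Let $U$ be uniform on $[0,1)$ and, for $l=1,\ldots,n$, put

$$\hat q_l=\begin{cases}(U+lt/n)\bmod t, & U<t,\\ U, & U\ge t.\end{cases} \tag{5}$$

Rotating $[0,t)$ while fixing $[t,1)$ preserves Lebesgue measure, so each $\hat q_l$ is uniform. If $U<t$, the $n$ values are spaced $t/n$ apart in $[0,t)$, so the $j$th smallest is below $jt/n$. If $U>t$, they all exceed $t$. □

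PROOF OF THEOREM 2.1. For (i), we may suppose $n\ge k$. In the ordered list, the $k$th true hypothesis has position at most $s-n+k$. If there are $k$ or more false rejections, this hypothesis is rejected. Since the constants are nondecreasing, it follows that $\hat q_{(k)}\le\alpha_{s-n+k}=k\alpha/n$. By (3), this has probability at most $\alpha$.

For (ii) and (iii), let $i-k$ hypotheses be false, with $p$-values equal to $0$. Let the other $n=s+k-i\ge k$ be true, with $p$-values (5). Then $\hat p_{(i-k+j)}=\hat q_{(j)}$. By the lemma, $P\{R\ge i\}\ge t$ provided that

$$jt/n\le\alpha_{i-k+j},\qquad j=1,\ldots,k. \tag{6}$$

Only $i-k$ hypotheses are false, so $R\ge i$ entails at least $k$ false rejections. Now

$$\frac{k\alpha}{n}=\alpha_i\qquad\text{and}\qquad\frac{j\alpha}{n}<\frac{k\alpha}{n+k-j}\le\alpha_{i-k+j}\quad\text{for }1\le j<k,$$

because a fraction $j/n<1$ increases when $k-j$ is added to its numerator and denominator. Thus (6) holds with $t=\alpha$, giving $P\{R\ge i\}\ge\alpha$. Part (i) gives the reverse inequality, and this proves (4).

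If $\alpha_i$ is raised, all $k$ inequalities in (6) are strict at $t=\alpha$. They therefore hold for some $t\in(\alpha,1]$, and with this $t$ the $k$-FWER is at least $t>\alpha$. □

REMARK 2.1. The proof of (iii) does not require the constants to remain monotone after $\alpha_i$ is raised. Ties, and the cases $i=k$ and $k=s$, need no separate treatment.

REMARK 2.2. The same argument evaluates any stepdown procedure with $0\le c_1\le\cdots\le c_s$. When $n\ge k$ hypotheses are true, its largest possible $k$-FWER is

$$t_n=\min\Bigl\{1,\ \min_{1\le j\le k}\frac{n\,c_{s-n+j}}{j}\Bigr\}. \tag{7}$$

Indeed, $k$ false rejections force $\hat q_{(j)}\le c_{s-n+j}$ for every $j\le k$, so (3) gives the upper bound. If $t_n>0$, the bound is attained by $s-n$ zeros together with (5) for $t=t_n$. Exact formulas of this kind are due to Gordon [3], and we do not claim (7) as new.

REMARK 2.3. The proof in [9] asserts that multiplying $\alpha_i$ by any $c\in(1,s/k)$ yields error probability $c\alpha$. That range is too wide. For $s=i=3$ and $k=2$, formula (7) shows that the $k$-FWER never exceeds $4\alpha/3$, whereas $s/k=3/2$. The theorem is unaffected, since only values of $c$ near $1$ matter.

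**3. Control of the false discovery proportion.** The FDP is the fraction of the $R$ rejections that are false, taken to be $0$ when $R=0$. Fix $0<\gamma<1$. To obtain $P\{FDP>\gamma\}\le\alpha$, Lehmann and Romano use the nondecreasing constants

$$\beta_m=\frac{k_m\alpha}{s-m+k_m},\qquad k_m=\lfloor\gamma m\rfloor+1. \tag{8}$$

We assume $n\ge1$, as otherwise $FDP=0$. Let $\hat r$ be the vector of $p$-values of the false hypotheses, and set $L=\lfloor\gamma s\rfloor+1$ and $C_L=\sum_{j=1}^L1/j$. The three parts below are Theorems 3.1–3.3 of [9].

THEOREM 3.1. *Consider the stepdown procedure with constants* (8).

(i) *If $P\{\hat q_l\le u\mid\hat r\}\le u$ for all $l$ and $u\ge0$, then $P\{FDP>\gamma\}\le\alpha$.*

(ii) *For any joint distribution,*

$$P\{FDP>\gamma\}\le P\{\hat q_{(j)}\le j\alpha/n\ \text{ for some }j\le\min(L,n)\}.$$

*In particular, $P\{FDP>\gamma\}\le\alpha$ under the Simes inequality $P\{\hat q_{(j)}\le j\alpha/n\text{ for some }j\le n\}\le\alpha$.*

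(iii) *If the constants are divided by $C_L$, then $P\{FDP>\gamma\}\le\alpha$ under* (1) *alone.*

All three follow from one deterministic fact.

LEMMA 3.1. *There is an integer $K\in\{1,\ldots,L\}$, depending on the data only through $\hat r$, such that $FDP>\gamma$ implies $N(K\alpha/n)\ge K$.*

PROOF. For $1\le m\le s$, let $d_m$ be $m$ minus the number of entries of $\hat r$ that are at most $\beta_m$, and let $d_0=0$. For $1\le m\le R$, at least $m$ of the $p$-values are at most $\beta_m$, so $N(\beta_m)\ge d_m$. If $R\ge1$, the rejected $p$-values are exactly those at most $\beta_R$, so $FDP=d_R/R$.

Let $J$ be the first $m$ with $d_m>\gamma m$, and put $K=d_J$. (If there is no such $m$, then $FDP\le\gamma$ and we put $K=1$.) Since $\gamma J<K\le d_{J-1}+1\le\gamma s+1$, we have $k_J\le K\le L$. Moreover, $J-K$ counts false hypotheses, so $J-K\le s-n$. Hence

$$\beta_J\le\frac{K\alpha}{s-J+K}\le\frac{K\alpha}{n}. \tag{9}$$

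If $FDP>\gamma$, then $J\le R$, and so $N(K\alpha/n)\ge N(\beta_J)\ge K$. □

PROOF OF THEOREM 3.1. For (i), condition on $\hat r$, which fixes $K$, and apply (3). For (ii), note that $N(K\alpha/n)\ge K$ implies $K\le n$ and $\hat q_{(K)}\le K\alpha/n$.

For (iii), let $\delta=\alpha/(nC_L)$. Let $g$ equal $1$ on $[0,\delta]$, equal $1/j$ on $((j-1)\delta,j\delta]$ for $2\le j\le L$, and vanish beyond $L\delta$. By the lemma with $\alpha/C_L$ in place of $\alpha$, the event $FDP>\gamma$ implies $N(K\delta)\ge K$, and hence $\sum_l g(\hat q_l)\ge1$. As $g$ is nonincreasing, (1) gives $Eg(\hat q_l)\le\int_0^1g(u)\,du\le\delta C_L$. Markov's inequality now yields $P\{FDP>\gamma\}\le n\delta C_L=\alpha$. □

The ingredients of this section are known. The index $J$ comes from [9] and also underlies Theorem 5.2 of Roquain [12]; see also [2]. Guo, He and Sarkar [4] use the inequalities (9) at the final step $R$ to give a very short proof of control under the Simes inequality. The harmonic weights in $g$ are those of Hommel's inequality [7] and of Benjamini and Yekutieli [1]. Our contribution here is only one of arrangement: applying (9) at $J$ lets one lemma serve all three results.

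**4. Conclusions.** Validity and optimality of the generalized Holm procedure both come from the bound (3). Validity uses it at the single rank $k$. Optimality uses the fact that rotations of one uniform variable attain it at all ranks together. At ranks below $k$ the constants (2) leave room to spare, so only the constraint at rank $k$ binds, and relaxing it by any amount pushes the $k$-FWER above $\alpha$.
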